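# The dimension dependence of high-order Hamiltonian Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical scaling law predicts that Hamiltonian Monte Carlo (HMC) with an integrator of order $k$ needs about $d^{1/(2k)}$ gradient evaluations in dimension $d$. The law is known for product targets. For general smooth targets, the best bound for Metropolized HMC has been $d^{1/4}$. We determine the exact exponent for the integrators of Creutz–Gocksch, Yoshida and Suzuki, on strongly log-concave targets whose derivatives are Lipschitz in Frobenius norm. For every order $k\ge4$, the exponent is $1/8$ if the integrator is built from the velocity form of leapfrog, and $1/4$ if it is built from the position form. The law therefore fails, because intermediate stages leave the thin shell that carries the target. Collocation methods avoid this obstruction and attain arbitrarily small exponents. For analytic potentials they give a sampler with polylogarithmic dependence on $d$, which covers Bayesian logistic regression with an arbitrary design.

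## 1. Introduction

Hamiltonian Monte Carlo [10] is a standard sampler in Bayesian statistics and lattice field theory. It proposes a move by integrating Hamilton's equations numerically, and accepts the move with a probability determined by the energy error. This error grows with the dimension, so the step size must shrink and each trajectory becomes more expensive. A natural remedy is to raise the order of the integrator. Creutz and Gocksch [8] constructed explicit integrators of every even order for this purpose.

Consider a target with $d$ independent coordinates. With step size $h$ and order $k$, each coordinate contributes an energy error of size $h^k$, and the total has size $h^k\sqrt d$. This suggests $h\approx d^{-1/(2k)}$ and a cost of $d^{1/(2k)}$. The prediction has been proved for separable targets [16]. For the second-order leapfrog integrator, independence can be replaced by a Hessian that is Lipschitz in Frobenius norm [6]. We ask whether the same is true at higher order: do Frobenius bounds on higher derivatives give the $d^{1/(2k)}$ law?

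**Our contributions.** We show that fourth-order compositions of velocity leapfrog steps mix from a warm start in $\tilde O(d^{1/8})$ gradient evaluations (Theorem 3.1). We then give a lower bound for splitting integrators that depends on their intermediate stages and not on their order (Theorem 3.2). It holds on a single target, for all step sizes and trajectory lengths. The two bounds match up to logarithms for every Creutz–Gocksch integrator (Theorem 5.1). Finally, we show that Gauss collocation attains arbitrarily small exponents (Theorem 6.1), and that analytic targets can be sampled with $O(\kappa\log^4(\kappa d/\varepsilon))$ gradient evaluations (Theorem 6.2).

**Paper outline.** Section 2 fixes the algorithm and the assumptions. Section 3 states the upper and lower bounds, and Section 4 explains the ideas behind them. Section 5 applies them to the classical integrators. Section 6 treats collocation, and Section 7 discusses related work. All proofs are in the appendices.

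## 2. Splitting integrators and preliminaries

Let $\pi\propto e^{-V}$ be a density on $\mathbb R^d$. Put $H(x,p)=V(x)+|p|^2/2$ and $\Pi=\pi\otimes N(0,I)$. The Hamiltonian flow $\Psi_t$ preserves $\Pi$ and has generator
$$\mathcal A=p\cdot\nabla_x-\nabla V\cdot\nabla_p .$$
We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a tensor, and $|\cdot|_{\rm op}$ for the operator norm.

A *drift* of length $t$ is the map $(x,p)\mapsto(x+tp,p)$. A *kick* of length $t$ is $(x,p)\mapsto(x,p-t\nabla V(x))$.

**Definition.** A *splitting integrator* $\Phi_h$ alternates drifts and kicks of lengths
$$a_0h,\ b_1h,\ a_1h,\ \dots,\ b_sh,\ a_sh .$$
The coefficients are real, the sequence is a palindrome, and $\sum a_i=\sum b_i=1$. The position at which the $i$-th kick is applied is the $i$-th *stage*.

*Velocity leapfrog* is kick–drift–kick, and *position leapfrog* is drift–kick–drift, both with lengths $h/2,h,h/2$.

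One iteration of HMC draws $p\sim N(0,I)$ and computes $(x',p')=\Phi_h^K(x,p)$. It moves to $x'$ with probability $\min(1,e^{-\Delta H})$, where $\Delta H=H(x',p')-H(x,p)$. The resulting kernel $P$ is $\pi$-reversible whenever $\Phi_h$ is symplectic and time-reversible, as every splitting integrator is. For a fixed splitting integrator, $n$ iterations use $\Theta(nK)$ gradient evaluations. A distribution $\mu$ is *$\beta$-warm* if $\mu\le\beta\pi$.

**Assumption 2.A (Curvature).** The potential $V$ is smooth, its derivatives have polynomial growth, and $\kappa^{-1}I\preceq\nabla^2V\preceq I$.

The upper bound is a choice of units. The growth condition only serves to justify integration by parts.

**Assumption 2.B (Frobenius smoothness of order $r$).** There is $M\ge1$ such that, for $2\le j\le r$ and all $x,y$,
$$|\nabla^jV(x)-\nabla^jV(y)|\le j!\,M^j\,|x-y|.$$

The case $r=2$ is the condition used for leapfrog in [6, 24]. The assumption holds with $M$ independent of $d$ for separable potentials and finite-range lattice models with bounded derivatives. It also holds for logistic regression (Section 6).

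Throughout, $C$ and $c$ are positive constants that depend only on the integrator, $M$ and $r$, and in Theorem 3.2 on $q$.

## 3. Main results

**Theorem 3.1 (Upper bound).** *Let $\Phi_h$ be a splitting integrator, and put $q=2$. If $\Phi_h$ is a palindromic composition of velocity leapfrog steps of lengths $\gamma_jh$ with $\sum_j\gamma_j^3=0$, put $q=4$ instead. Suppose Assumptions 2.A and 2.B hold with $r=q+1$. For $\beta\ge1$ and $\varepsilon\in(0,1/2)$, there are $h,K,n$ such that $d_{\rm TV}(\mu P^n,\pi)\le\varepsilon$ for every $\beta$-warm $\mu$, and*
$$nK\le C\Big(\frac\beta\varepsilon\Big)^{1/q}\Big(\kappa\log\frac{\beta\kappa d}\varepsilon\Big)^{1+1/q}d^{1/(2q)}. \tag{3.1}$$

The condition $\sum\gamma_j^3=0$ is the usual condition for order at least four. It may seem that the theorem should improve at order six, and that the form of leapfrog should be irrelevant. The next result shows that neither is true.

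Apply one step of the integrator to $V(x)=x^2/2$ in one dimension, with $x$ and $p$ independent standard normals. Let $\rho_i(h)$ be the variance of the $i$-th stage. It is an even polynomial with $\rho_i(0)=1$. Along the exact flow, the variance is always one.

**Definition.** For even $q\ge2$, stage $i$ is *$q$-accurate* if $\rho_i(h)=1+O(h^{q+2})$. The *accurate weight* $\omega_q$ is the sum of $b_i$ over the $q$-accurate stages.

**Theorem 3.2 (Lower bound).** *Let $\Phi_h$ be a splitting integrator with $\omega_q\ne1$, and let $r\ge2$. For all large $d$, there is a potential satisfying Assumptions 2.A and 2.B with $\kappa=4$ and $M=1$ that has the following property. For every $h>0$ and $K\ge1$, there is a $3$-warm $\mu$ such that $d_{\rm TV}(\mu P^n,\pi)\le1/10$ implies*
$$nK\ge c\,(d/\log d)^{1/(2q)} .$$

**Remark 3.3 (*Meaning of the accurate weight*).** A standard Gaussian in $\mathbb R^d$ lies within $O(1)$ of the sphere of radius $\sqrt d$. A stage that is not $q$-accurate lies at distance at least of order $h^q\sqrt d$ from that sphere. When $h\gg d^{-1/(2q)}$, such a stage evaluates the force where the target has almost no mass. Only the weight $\omega_q$ of the force then comes from $q$-accurate stages.

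**Remark 3.4 (*Tuning*).** The target in Theorem 3.2 is chosen before $h$ and $K$, so tuning these parameters to the target does not avoid the bound.

## 4. Overview of analysis techniques

For a tensor-valued function $g$ on phase space, put
$$\|g\|^2=\mathbb E_\Pi|g|^2,\qquad \|g\|_*^2=\|g\|^2+\|\nabla g\|^2 .$$

For the upper bound, we treat HMC as a perturbation of the chain driven by the exact flow. That chain contracts in Wasserstein distance, so it suffices to control the error of one step. This principle is common in the analysis of approximate Markov processes [11, 13, 20].

The difficulty is to bound the one-step error without losing powers of $d$. The $n$-th time derivative of the force contains $n$ factors of $p$, so a pointwise bound has size $d^{n/2}$. We instead write $\mathcal A$ as a difference of two Stein operators, one for $\pi$ and one for the Gaussian. This gives $\|\mathcal A^n\nabla V\|=O(\sqrt d)$ for each $n$. We then deduce $\|\Phi_h-\Psi_h\|_*\le Ch^{q+1}\sqrt d$. Symplecticity turns this into a total variation bound, because the divergence of a small symplectic displacement is quadratic in its Jacobian.

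For the lower bound, we take a potential that equals $|x|^2/2$ on a shell and is slightly stiffer outside it. The target is exponentially close to a Gaussian, but the inaccurate stages see the wrong stiffness. With high probability the whole numerical trajectory is exactly linear, and its energy error is a multiple, of size $h^q$, of the change in $|x|^2$. Accepted moves can then hardly change the radius. A product of $O(\log d)$ such targets covers all step sizes.

## 5. Application: the Creutz–Gocksch integrators

Let $S_h$ be a splitting integrator of even order $k$, and let $J\ge1$ be an integer. Then
$$S_{\gamma h}^{\,J}\circ S_{-(2J)^{1/(k+1)}\gamma h}\circ S_{\gamma h}^{\,J},\qquad \gamma=\frac1{2J-(2J)^{1/(k+1)}}, \tag{5.1}$$
has order $k+2$ [8]. A *Creutz–Gocksch integrator* is obtained by applying (5.1) to leapfrog one or more times. The choice $J=1$ gives Yoshida's triple jump [23], and $J=2$ gives Suzuki's method [21].

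**Theorem 5.1 (Exact exponents).** *Fix a Creutz–Gocksch integrator of any order $k\ge4$, and fix $r\ge5$, $\kappa\ge4$ and $M\ge1$. Consider the cost of reaching total variation distance $1/10$ from every $3$-warm start, with $h$ and $K$ tuned to the target. Its worst case under Assumptions 2.A and 2.B is*

1. *$\tilde\Theta(d^{1/8})$ if the recursion starts from velocity leapfrog;*
2. *$\tilde\Theta(d^{1/4})$ if it starts from position leapfrog.*

Here $\tilde\Theta$ hides powers of $\log d$. Among these integrators, the $d^{1/(2k)}$ law thus holds only for the velocity form at order four. The second conclusion holds for every palindromic composition of position leapfrog steps.

## 6. Extension: collocation methods

Theorem 3.2 suggests using a method whose stages are all accurate. The $s$-stage Gauss–Legendre method is implicit, symplectic and time-reversible [12], and the accuracy of its stages increases with $s$.

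**Theorem 6.1 (Arbitrarily small exponents).** *Let $\Phi_h$ be the $s$-stage Gauss–Legendre method. Under Assumptions 2.A and 2.B with $r=s+1$, the conclusion of Theorem 3.1 holds with $q=s$.*

Here $nK$ counts implicit steps. If the potential is analytic, we can let $s$ grow with $d$. This gives an explicit algorithm that needs neither a Metropolis step nor a warm start.

Let $c_j$ and $w_j$, for $1\le j\le s$, be the Gauss quadrature nodes and weights of the measure $(1-u)\,du$ on $[0,1]$. Let $L_j$ be the Lagrange polynomials for these nodes, and put $a_{ij}=\int_0^{c_i}(c_i-u)L_j(u)\,du$. From $x$, draw $p\sim N(0,I)$, set $Q_i^0=x+c_ihp$, and compute
$$Q_i^{l+1}=x+c_ihp-h^2\sum_ja_{ij}\nabla V(Q_j^l)\quad(0\le l<s),\qquad x'=x+hp-h^2\sum_jw_j\nabla V(Q_j^s). \tag{6.1}$$
The next state is $x'$.

**Theorem 6.2 (Polylogarithmic cost for analytic targets).** *Suppose Assumption 2.A holds, and Assumption 2.B holds for all $r$ with the same $M$. For $\varepsilon\in(0,1/2)$, put*
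$$s=\Big\lceil\log_2\frac{96\kappa\sqrt d}\varepsilon\Big\rceil,\qquad h=\frac1{20M\sqrt s},\qquad n=\Big\lceil\frac{16\kappa}{h^2}\log\frac{2\sqrt{\kappa d}}\varepsilon\Big\rceil .$$
*After $n$ iterations of (6.1) from the minimizer of $V$, the law of the state is within $2$-Wasserstein distance $\varepsilon$ of $\pi$. The number of gradient evaluations is $O(\kappa M^2\log^4(\kappa d/\varepsilon))$, with an absolute implied constant.*

**Example.** Bayesian logistic regression has potential
$$V(x)=\sum_i\phi(y_i\cdot x)+\lambda|x|^2/2,\qquad \phi(t)=\log(1+e^{-t}).$$
Let $Y$ be the matrix with rows $y_i$, and rescale $x$ so that $\lambda+|Y|_{\rm op}^2/4=1$. Assumption 2.A holds with $\kappa=1+|Y|_{\rm op}^2/(4\lambda)$. Since $|\phi'|\le1$ on the strip $|\operatorname{Im}t|\le3/2$, Cauchy's estimate gives $|\phi^{(j+1)}|\le j!\,(2/3)^j$ on $\mathbb R$. For $j\ge2$,
$$\nabla^{j+1}V(x)[\theta]=(Y^\top)^{\otimes j}\sum_i\phi^{(j+1)}(y_i\cdot x)\,(Y\theta)_i\,e_i^{\otimes j}.$$
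This has norm at most $2^{j+1}(2/3)^jj!\,|\theta|\le j!\,2^j|\theta|$. Hence $M=2$, and the cost is $O(\kappa\log^4(\kappa d/\varepsilon))$ for every design. □

## 7. Discussion

**Related work.** Scaling limits for HMC and related samplers are studied in [1, 9], and mixing bounds for order-$k$ integrators on separable targets in [16]. Beyond separability, the exponent $1/4$ was obtained for unadjusted HMC by Mangoubi and Vishnoi [17], and for Metropolized HMC by Chen, Gatmiry and Jiang [6]. Zhang, Altschuler and Chewi [24] supplied the warm start. Vishnoi [22] lists practical higher-order methods as a direction for future work. Theorem 3.1 halves the exponent of [6, 24] under more smoothness, although their dependence on $1/\varepsilon$ is polylogarithmic and ours is polynomial.

Lee, Shen and Tian [14] prove lower bounds for leapfrog under Hessian bounds alone. Our bound concerns arbitrary order and persists under any finite amount of smoothness. It uses the standard analysis of splitting methods on the harmonic oscillator [2]. The phenomenon resembles order reduction for stiff differential equations [19], with the dimension in the role of stiffness.

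Theorems 3.1 and 3.2 concern HMC, and other samplers can be faster. Under Hessian bounds alone, the exponent $1/5$ is attainable at high accuracy [5]. For $\kappa\le2$ and constant total variation error, the query complexity lies between $e^{\Omega(\log^{1/3}d)}$ [25] and $d^{o(1)}$ [18].

The closest result to Theorem 6.2 is that of Lee, Song and Vempala [15], who used collocation with Picard iteration in HMC. They asked which targets admit samplers without polynomial dependence on $d$. For logistic regression their cost is $\tilde O(\kappa^{3/2}+\|YY^\top\|_{\infty\to\infty}/\lambda)$. The second term is of order $\kappa\sqrt d$ for a square Gaussian design, and Theorem 6.2 removes it. An estimate of the same kind as Lemma A.2, for Gaussian-smoothed potentials, appears in [4, Lemma 4.14].

**Conclusion.** On smooth non-product targets, the accuracy of the stages limits HMC even when the order of the integrator is high. Two questions remain open. We do not know whether a specially designed splitting integrator with $\omega_2=\omega_4=1$ can beat $d^{1/8}$. Our hard targets also have long-range interactions, so they do not contradict the $d^{1/(2k)}$ prediction for local lattice actions.

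## Appendix A. Derivatives along the flow

For $1\le j\le r$, the tensor $T=\nabla^{j+1}V$ defines a map $\theta\mapsto T[\theta]$ of norm at most $j!M^j$. We use two consequences without comment. First, $|T|\le j!M^j\sqrt d$. Second, contracting one index of $T$, or all but one, against a tensor $Z$ gives a tensor of norm at most $j!M^j|Z|$.

**Lemma A.1 (Stein operator).** *Let $w$ be a smooth vector field that, together with its derivatives, has polynomial growth. Then*
$$\mathbb E_\pi(\operatorname{div}w-\nabla V\cdot w)^2\le\mathbb E_\pi|w|^2+\mathbb E_\pi|\nabla w|^2.$$

*Proof.* Two integrations by parts give the classical identity that the left side equals $\mathbb E_\pi[w\cdot\nabla^2V\,w+\operatorname{tr}((\nabla w)^2)]$. □

The lemma also applies to the standard Gaussian, and componentwise to tensors.

**Lemma A.2 (Time derivatives at equilibrium).** *Let $u$ be tensor-valued and polynomial of degree at most $n$ in $p$, with coefficients as in Lemma A.1. For $j\le r$,*
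$$\|\nabla_x^j\mathcal Au\|\le2\sqrt{n+1}\big(\|\nabla_x^ju\|+\|\nabla_x^{j+1}u\|\big)+\sqrt n\sum_{l=1}^j\frac{j!\,M^l}{(j-l)!}\|\nabla_x^{j-l}u\|. \tag{A.1}$$
*Consequently, for $n+j\le r$,*
$$\|\nabla_x^j\mathcal A^n\nabla V\|\le5^n\sqrt{n!}\,(2M)^{n+j}(n+j)!\,\sqrt d. \tag{A.2}$$

*Proof.* The Hermite expansion gives $\|\nabla_pu\|\le\sqrt n\|u\|$. Write
$$\mathcal Au=(\operatorname{div}_x\nabla_pu-\nabla V\cdot\nabla_pu)-(\operatorname{div}_p\nabla_xu-p\cdot\nabla_xu).$$
Applying Lemma A.1 to each bracket proves (A.1) for $j=0$. By the Leibniz rule, $\mathcal A\nabla_x^ju-\nabla_x^j\mathcal Au$ has $\binom jl$ terms for each $l\ge1$. Each contracts one index of $\nabla^{l+1}V$ with $\nabla_p\nabla_x^{j-l}u$. This proves (A.1).

For $n=0$, (A.2) follows from $\mathbb E|\nabla V|^2=\mathbb E\operatorname{tr}\nabla^2V\le d$ and the bound on $|T|$. For the induction step, apply (A.1) to $u=\mathcal A^n\nabla V$. The first term is at most $4/5$ of the claimed bound. The second is at most $\frac15\sum_{l\ge1}2^{-l}$ of it, since $j!\,(n+j-l)!/(j-l)!\le(n+j)!$. □

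Put $U_tg=g\circ\Psi_t$. The Hamiltonian vector field is $1$-Lipschitz, so
$$\|U_tg\|=\|g\|,\qquad \|U_tg\|_*\le e^{|t|}\|g\|_* .$$
Let $F_n=-\mathcal A^n\nabla V$. Taylor's formula and (A.2) give, for bounded $t$ and $N\le r-1$,
$$\Big\|U_tF_0-\sum_{n<N}\frac{t^n}{n!}F_n\Big\|_*\le C|t|^N\sqrt d. \tag{A.3}$$

## Appendix B. Proof of Theorem 3.1

Write $\Lambda=\nabla^2V(x)$. We first control the force at a displaced stage.

**Lemma B.1 (Displaced force).** *Let $E:\mathbb R^{2d}\to\mathbb R^d$ be smooth. If $r\ge2$, then*
$$\|\nabla V(x+E)-\nabla V(x)\|_*\le C\|E\|_*. \tag{B.1}$$
*If $r\ge4$ and $|t|\le1$, then*
$$\|\nabla V(x+t\Lambda p+E)-\nabla V(x)-t\Lambda^2p\|_*\le C\big(\|E\|_*+t^2\sqrt d+|t|^3d\big). \tag{B.2}$$

*Proof.* The function in (B.1) is bounded by $|E|$, and its Jacobian by $C|E|+|\nabla E|$. This proves (B.1). We prove (B.2) in two steps.

*Step 1.* For $T=\nabla V$ or $T=\nabla^2V$, put
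$$R_T=T(x+t\Lambda p)-T(x)-t\nabla T(x)[\Lambda p].$$
We claim that $\|R_T\|\le C(t^2\sqrt d+|t|^3d)$.

Since $\nabla T$ is Lipschitz, $|\nabla_pR_T|\le Ct^2|p|$. The Gaussian Poincaré inequality gives $\|R_T-\mathbb E_pR_T\|\le Ct^2\sqrt d$. Gaussian integration by parts gives
$$\mathbb E_pR_T=\int_0^tu\;\mathbb E_p\big[\Lambda^2:\nabla^2T(x+u\Lambda p)\big]\,du ,$$
where the colon contracts two indices. As $\nabla^2T$ is Lipschitz and $|\Lambda^2|\le\sqrt d$, replacing the argument by $x$ costs at most $C|t|^3d$.

It remains to show $\|\Lambda^2:\nabla^2T\|\le C\sqrt d$. With $w_k=\sum_l(\Lambda^2)_{kl}\partial_lT$,
$$\Lambda^2:\nabla^2T=(\operatorname{div}w-\nabla V\cdot w)+\nabla T[\Lambda^2\nabla V-\operatorname{div}\Lambda^2].$$
Here $|w|+|\nabla w|\le C\sqrt d$, and $\operatorname{div}\Lambda^2=\Lambda(\nabla^3V:I)+\nabla^3V:\Lambda$ has norm at most $C\sqrt d$. Lemma A.1 and $\|\nabla V\|\le\sqrt d$ prove the claim.

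*Step 2.* The function in (B.2) is bounded by $|E|+|R_{\nabla V}|$. To bound its Jacobian, put
$$S=\nabla^3V[p],\qquad S'=\nabla^3V[\Lambda p],\qquad G=\nabla^2V(x+t\Lambda p+E)-\Lambda,\qquad R=G-tS'.$$
Then $|G|_{\rm op}\le1$ and $|R|\le C|E|+|R_{\nabla^2V}|$. The Jacobian in $(x,p)$ equals
$$(R+tGS,\ tG\Lambda)+(\Lambda+G)\nabla E .$$
For symmetric $Z$, we have $|GZ|^2=\operatorname{tr}(G^2Z^2)\le|G^2||Z^2|$. Hence
$$2|t||GZ|\le|G^2|+t^2|Z^2|.$$
Applied to $G^2=tGS'+GR$, this gives $|G^2|\le t^2|S'^2|+2|R|$. The Jacobian is therefore at most
$$C\big(|R|+|\nabla E|+t^2(|S^2|+|S'^2|+|\Lambda^2|)\big).$$
Both $S$ and $S'$ have the form $\sum_kp_kZ_k$ with $Z_k$ symmetric and
$$\sum_k|Z_k\theta|^2\le|\nabla^3V[\theta]|^2\le C|\theta|^2.$$
Wick's formula gives
$$\mathbb E_p\operatorname{tr}\Big(\sum_kp_kZ_k\Big)^4\le3\operatorname{tr}\Big(\sum_kZ_k^2\Big)^2\le Cd.$$
Thus $\|S^2\|+\|S'^2\|\le C\sqrt d$, and (B.2) follows. □

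**Proposition B.2 (Local error).** *In the setting of Theorem 3.1, if $h\le c$ and $h^q\sqrt d\le1$, then $\|\Phi_h-\Psi_h\|_*\le Ch^{q+1}\sqrt d$.*

*Proof.* In this proof, $\mathcal O(h^k)$ denotes a function whose $\|\cdot\|_*$ norm is at most $Ch^k\sqrt d$. Put $c_i=a_0+\dots+a_{i-1}$. The stages are
$$Q_i=x+c_ihp+h^2\sum_{j<i}b_j(c_i-c_j)F_0(Q_j),$$
and $Q_{s+1}$ is the final position. Let $X_i$ be the exact position at time $c_ih$, and put $D_i=F_0(Q_i)-F_0(X_i)$. Composing with $\Psi_{-c_ih}$ and using (B.1) gives
$$\|D_i\|_*\le C\|Q_i-X_i\|_* .$$
By (A.3), for $N\le r-1$,
$$Q_i-X_i=\sum_{n<N}\sigma_{i,n}\frac{h^{n+2}}{n!}F_n+h^2\sum_{j<i}b_j(c_i-c_j)D_j+\mathcal O(h^{N+2}), \tag{B.3}$$
where
$$\sigma_{i,n}=\sum_{j<i}b_j(c_i-c_j)c_j^n-\int_0^{c_i}(c_i-u)u^n\,du .$$
Similarly, the error in the final momentum is
$$\sum_{n<N}\Big(\sum_ib_ic_i^n-\frac1{n+1}\Big)\frac{h^{n+1}}{n!}F_n+h\sum_ib_iD_i+\mathcal O(h^{N+1}). \tag{B.4}$$

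*The case $q=2$.* Induction in (B.3) gives $D_i=\mathcal O(h^2)$. By symmetry, the quadrature rule $(b_i,c_i)$ on $[0,1]$ is exact in degree one. Both final errors are therefore $\mathcal O(h^3)$.

*The case $q=4$.* Merge adjacent kicks, so that $c_i=\sum_{j<i}\gamma_j$. The quadrature sums above are then composite trapezoidal rules. On a step of length $\gamma$, the trapezoidal error for $u^2$ is $\gamma^3/6$. Hence
$$\sigma_{i,0}=0,\qquad\sigma_{i,1}=-\tfrac16\sum_{j<i}\gamma_j^3\qquad(1\le i\le s).$$
The condition $\sum\gamma_j^3=0$ and the palindromic symmetry have two consequences. The rule on $[0,1]$ is exact in degree three. Also $\sigma_{s+1-i,1}=-\sigma_{i,1}$, so $\sum_ib_i\sigma_{i,1}=0$.

Induction in (B.3) now gives $D_i=\mathcal O(h^3)$. Since $\sigma_{s+1,n}=0$ for $n\le2$, the final position error is $\mathcal O(h^5)$.

For the momentum, put $t_i=-\sigma_{i,1}h^3$. Since $F_1=-\Lambda p$, (B.3) gives
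$$U_{-c_ih}(Q_i-X_i)=t_i\Lambda p+\mathcal O(h^4).$$
By (B.2) and $h^9d\le h^4\sqrt d$,
$$D_i=-t_iU_{c_ih}(\Lambda^2p)+\mathcal O(h^4).$$
We have $\|\nabla_x^j(\Lambda^2p)\|\le C\sqrt d$ for $j\le2$, so (A.1) gives $\|\mathcal A(\Lambda^2p)\|_*\le C\sqrt d$. Thus $D_i=-t_i\Lambda^2p+\mathcal O(h^4)$. Since $\sum b_it_i=0$, (B.4) with $N=4$ is $\mathcal O(h^5)$. □

We also need a regularity property of the Jacobian. For small $h$,
$$D\Phi_h=\begin{pmatrix}I+O(h^2)&hI+O(h^2)\\O(h)&I+O(h)\end{pmatrix},\qquad|D\Phi_h(z)-D\Phi_h(z')|\le Ch|z-z'|, \tag{B.5}$$
where the $O$ terms are in operator norm. For a splitting integrator, this follows by multiplying the Jacobians of the kicks and drifts.

**Proposition B.3 (From local error to mixing).** *Let $\Phi_h$ be symplectic and time-reversible, and suppose (B.5) holds. There is a constant $T_0\in(0,1/2]$ with the following property. If $\|\Phi_h-\Psi_h\|_*\le h\zeta$ and $T=Kh\in[T_0/2,T_0]$, then every $\beta$-warm $\mu$ satisfies*
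$$d_{\rm TV}(\mu P^{n+1},\pi)\le C\sqrt{\beta\kappa d}\,e^{-cn/\kappa}+C\beta(n+1)\zeta.$$

*Proof.* *Step 1: one step nearly preserves $\Pi$.* Write $\Phi_h\circ\Psi_{-h}(z)=z+w(z)$, and let $Z=\nabla w$. With $\Omega$ the standard symplectic matrix, $(I+Z)^\top\Omega(I+Z)=\Omega$. Multiplying by $\Omega^{-1}$ and taking traces gives
$$2\operatorname{tr}Z=-\operatorname{tr}(\Omega^{-1}Z^\top\Omega Z)\le|Z|^2.$$
Volume preservation, the bound $\nabla^2H\preceq I$, and integration by parts give
$$\mathrm{KL}\big((\Phi_h)_\#\Pi\,\|\,\Pi\big)=\mathbb E[H(z+w)-H(z)]\le\mathbb E\big[\operatorname{tr}Z+\tfrac12|w|^2\big]\le\tfrac12\|w\|_*^2 .$$
By Pinsker's inequality, $d_{\rm TV}((\Phi_h)_\#\Pi,\Pi)\le h\zeta$. The rejection probability at stationarity equals $d_{\rm TV}((\Phi_h^K)_\#\Pi,\Pi)$, so it is at most $Kh\zeta\le\zeta$.

*Step 2: one iteration follows the exact flow.* Let $z_0=(x,p)\sim\Pi$. Successively choose $z_{j+1}\sim\Pi$ maximally coupled with $\Phi_h(z_j)$. With probability at least $1-\zeta$, all $K$ couplings succeed, and then
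$$|\Phi_h^Kz_0-\Psi_Tz_0|\le e^T\sum_{j<K}|(\Phi_h-\Psi_h)(z_j)| .$$
Let $G(x,p)$ be the position of $\Psi_T(x,p)$. The next HMC state $x^+$ therefore satisfies
$$\mathbb E\min\big(1,|x^+-G(x,p)|\big)\le C\zeta. \tag{B.6}$$

*Step 3: contraction.* Chen and Vempala [7] prove that, under Assumption 2.A and for $T\le1/2$,
$$|G(x,p)-G(y,p)|^2\le\Big(1-\frac{T^2}{4\kappa}\Big)|x-y|^2.$$
Run HMC chains $x_n$ from $\mu$ and $y_n$ from $\pi$ with the same momenta. Both remain $\beta$-warm, so (B.6) holds at every iteration with an extra factor $\beta$. If $x_*$ minimizes $V$, then $\mathbb E_\pi|x-x_*|^2\le\kappa d$. Hence
$$\mathbb E\min(1,|x_n-y_n|)\le2\sqrt{\beta\kappa d}\,e^{-cn/\kappa}+C\beta n\zeta. \tag{B.7}$$

*Step 4: overlap of proposals.* We use a one-shot coupling, as in [3, 6]. Let $X(x,p)$ be the proposed position. By (B.5), $D\Phi_h^K=I+O(T)$ and $\partial_pX=TI+O(T^2)$ in operator norm. Moreover, $D\Phi_h^K$ is $CT$-Lipschitz in Frobenius norm. Choose $T_0$ so that $|\partial_pX/T-I|_{\rm op}\le1/2$.

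For given $x$ and $y$, the equation $X(y,p+\xi)=X(x,p)$ then has a unique smooth solution $\xi(p)$, with $|\xi|\le C|x-y|$. Differentiating it gives $|\nabla\xi|\le C|x-y|$. If this last bound is at most $1/2$, Gaussian integration by parts gives
$$\mathrm{KL}\big(\mathrm{law}(p+\xi)\,\|\,N(0,I)\big)=\mathbb E\big[\tfrac12|\xi|^2+\operatorname{tr}\nabla\xi-\log\det(I+\nabla\xi)\big]\le C|x-y|^2 .$$
Here we used $|\operatorname{tr}Z-\log\det(I+Z)|\le|Z|^2$ for $|Z|\le1/2$. The proposals from $x$ and $y$ are thus within $C\min(1,|x-y|)$ in total variation. Adding the two rejection probabilities and using (B.7) completes the proof. □

*Proof of Theorem 3.1.* Proposition B.2 allows $\zeta=Ch^q\sqrt d$. In Proposition B.3, take
$$n=\lceil C\kappa\log(\beta\kappa d/\varepsilon)\rceil,\qquad h^q=\frac{c\,\varepsilon}{\beta n\sqrt d},\qquad K=\lfloor T_0/h\rfloor .$$
The error after $n+1$ iterations is at most $\varepsilon$, and $(n+1)K$ satisfies (3.1). □

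## Appendix C. Proof of Theorem 3.2

We construct a potential $W$ with $\frac12I\preceq\nabla^2W\preceq2I$ that satisfies Assumption 2.B with $M=1$. Then $V(x)=W(x/\sqrt2)$ satisfies both assumptions. HMC for $V$ with step $h$ is equivalent to HMC for $W$ with step $h/\sqrt2$, so it suffices to treat $W$.

For a function $f$, let $\mathcal E(f)=\mathbb E(f(x_1)-f(x_0))^2$ along the stationary HMC chain.

**Lemma C.1.**

1. *At stationarity, $\mathbb E[(\Delta H)^2\min(1,e^{-\Delta H})]\le2$.*
2. *If the target is a product of blocks and $f$ depends on one block, then $\mathcal E(f)$ is at most its value for HMC on that block alone.*
3. *Suppose $0\le f\le1$, $\pi(f=0)\ge1/3$ and $\pi(f=1)\ge1/5$. Then $\mu=\pi(\,\cdot\mid f=0)$ is $3$-warm, and $d_{\rm TV}(\mu P^n,\pi)\ge1/5-3n\mathcal E(f)$.*

*Proof.* Volume preservation gives $\mathbb Ee^{-\Delta H}=1$. Part 1 follows from $t^2\min(1,e^{-t})\le1+e^{-t}$.

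For part 2, the energy errors of the blocks are independent and add. Average over the other blocks, using the concavity of $\min(1,\cdot)$.

For part 3, reversibility and the inequality $1-t^n\le n(1-t)$ on $[-1,1]$ give $\mathbb E(f(x_n)-f(x_0))^2\le n\mathcal E(f)$. Hence $\mu P^n(f=1)\le3n\mathcal E(f)$. □

Each block will have dimension $m$. On a block, let $f$ be $(|x|^2-m)/\sqrt m$ truncated to $[0,1]$. Under the standard Gaussian, $\pi(f=0)\to1/2$ and $\pi(f=1)\to\mathbb P(N(0,2)\ge1)>0.23$ as $m\to\infty$.

### C.1. Gaussian blocks

For the potential $|x|^2/2$, one step acts on each coordinate by a matrix $N(h)$ of determinant one. The palindromic symmetry gives $N_{11}=N_{22}$. The off-diagonal entries are odd polynomials, with $N_{12}=h+O(h^3)$ and $N_{21}=-h+O(h^3)$.

Such a matrix conserves $N_{12}|p|^2-N_{21}|x|^2$. So, after any number of steps,
$$2N_{12}\,\Delta H=(N_{12}+N_{21})\,\Delta|x|^2. \tag{C.1}$$
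For small $h$, put $e(h)=1+N_{21}/N_{12}$, an even analytic function with $e(0)=0$. In the coordinates $(\sqrt{1-e}\,x,p)$, the matrix $N$ is a rotation by an angle $O(h)$. Thus $N^j$ is within $O(|e|)$ of a rotation, uniformly in $j$. Its first row $(A,B)$ satisfies
$$A^2+B^2=1+eB^2,\qquad|A|\le1,\qquad|B|\le Cjh. \tag{C.2}$$

Write stage $i$ as $u_ix+v_ip$, so that $\rho_i=u_i^2+v_i^2$. Time-reversibility gives
$$(u_{s+1-i},v_{s+1-i})=(u_i,-v_i)N. \tag{C.3}$$

**Lemma C.2.** *Let $T=Kh$. For small $h$, the standard Gaussian block has*
$$\mathcal E(f)\le C\min\big(1,\ T^2,\ 1/(e^2m)\big).$$
*There is also $\nu\in(1,\sqrt2)$ with the following property. For each $h_0>0$ and all $h\ge h_0$, one of the blocks $|x|^2/2$ and $\nu^2|x|^2/2$ has $\mathcal E\le C(h_0)/m$. For the second block the test function is $f(\nu x)$.*

*Proof.* The bound $C/(e^2m)$ follows from (C.1) and Lemma C.1(1). For $T\le1$, (C.2) gives
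$$\Delta|x|^2=B^2(|p|^2-|x|^2)+2AB\,x\cdot p+eB^2|x|^2 .$$
Hence $\mathcal E(f)\le C(T^2+e^2T^4m)$. This is at most $CT^2$ if $e^2T^2m\le1$. Otherwise $1/(e^2m)\le T^2$. The first claim follows.

The polynomial $g=N_{12}+N_{21}$ is nonzero, since otherwise $N_{11}^2+N_{12}^2=1$ and $N_{12}$ would be bounded. Choose $\nu$ that is not a ratio of two positive zeros of $g$. The second block with step $h$ is equivalent to the first with step $\nu h$.

For large $h$, we have $N_{12}N_{21}=N_{11}^2-1>0$, so $|g|\ge|N_{12}|>0$. On any compact subset of $(0,\infty)$, the function $\max(|g(h)|,|g(\nu h)|)$ has a positive lower bound. In either case, (C.1) gives $\big|\Delta|x|^2\big|\le C(h_0)|\Delta H|$ for one block. Now apply Lemma C.1(1). □

### C.2. Shell blocks

Fix a smooth $\varphi:\mathbb R\to[0,1]$ that vanishes on $[-1,1]$ and equals one outside $[-2,2]$. For $w\in(0,1/4]$ and a small constant $\lambda>0$, put
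$$\ell=w\sqrt m,\qquad\eta=\lambda w,\qquad y(x)=\frac{|x|^2-m}{wm},\qquad W_w(x)=\frac{|x|^2}2+\frac{\lambda\ell^2}2\int_0^{y(x)}\varphi .$$
Then $\nabla W_w=(1+\eta\varphi(y))x$.

Assume $\ell\ge1$. Where $|y|\le2$, we have $|\nabla y|\le3/\ell$ and $|\nabla^2y|=2/\ell$. Hence $|\nabla^2W_w-I|_{\rm op}\le C\lambda$. For $j\ge3$, every term in the chain rule for $\nabla^jW_w$ contains a derivative of $\varphi$ and at least two factors from $\{\nabla y,\nabla^2y\}$. Thus $|\nabla^jW_w|\le C_j\lambda$. For small $\lambda$, depending on $r$, the potential $W_w$ has the required regularity.

Each $\rho_i$ is an even polynomial. So there is $c_0>0$ such that every stage that is not $q$-accurate has $|\rho_i(h)-1|\ge c_0h^q$ for small $h$.

**Lemma C.3.** *Suppose $\omega_q\ne1$ and $e(h)=O(h^{q+2})$. There are constants $\lambda,h_0,\ell_0$ with the following property. If*
$$h\le h_0,\qquad c_0h^q/8<w\le c_0h^q/4,\qquad \ell\ge\ell_0,$$
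*then the block $W_w$ has $\mathcal E(f)\le C/\ell^2$ for every $K$, and $f$ satisfies the conditions of Lemma C.1(3).*

*Proof.* We choose first $\lambda$ small, then $h_0$ small, then $\ell_0$ large.

*Step 1: concentration.* The identity $\mathbb E[x\cdot\nabla W_w]=m$ gives $m/(1+\eta)\le\mathbb E|x|^2\le m$. By strong log-concavity, $|x|$ has variance at most $2$ and sub-Gaussian tails. Thus $\big|\mathbb E|x|-\sqrt m\big|\le\lambda\ell+\sqrt2$. It follows that the event
$$\mathcal G=\Big\{\big||x|^2-m\big|,\ \big||p|^2-m\big|,\ |x\cdot p|\ \le\ wm/16\Big\}$$
has probability at least $1-Ce^{-c\ell^2}$.

On $\{|y|\le1\}$, the target density is proportional to the standard Gaussian density. Both laws give this set mass at least $1-Ce^{-c\ell^2}$, so they are within $Ce^{-c\ell^2}$ in total variation. This proves the claim about Lemma C.1(3).

*Step 2: a linear model.* Consider the linear scheme that uses the gradient $x$ at the $q$-accurate stages and $(1+\eta)x$ at the others. Let $\tilde N$ be its matrix.

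By (C.3) and $e=O(h^{q+2})$, the set of $q$-accurate stages is symmetric under $i\mapsto s+1-i$. The model is therefore palindromic, and the algebra of Section C.1 applies to it. We have
$$\tilde N_{12}=N_{12}+O(\eta h^3),\qquad\tilde N_{21}=N_{21}-\eta h(1-\omega_q)+O(\eta h^3).$$
Hence
$$\tilde e:=1+\tilde N_{21}/\tilde N_{12}=e-\eta(1-\omega_q)+O(\eta h^2).$$
Since $\eta\asymp\lambda h^q$, for small $h_0$ we get
$$\tfrac12|1-\omega_q|\,\eta\le|\tilde e|\le2|1-\omega_q|\,\eta .$$

All powers of $\tilde N$ are within $C\eta$ of rotations. So in every step of the model, stage $i$ has the form $ux+vp$ with
$$|u^2+v^2-\rho_i|\le C\eta\le w/4.$$
The endpoint of each step satisfies the same bound with $1$ in place of $\rho_i$.

*Step 3: the model is exact on $\mathcal G$.* On $\mathcal G$, the quantity $|ux+vp|^2/m$ is within $w/4$ of $u^2+v^2$ whenever $u^2+v^2\le2$. For $q$-accurate stages, $|\rho_i-1|\le w/4$. For the others, $|\rho_i-1|\ge4w$.

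Thus the endpoints and $q$-accurate stages of the model lie in $\{|y|\le1\}$, and its other stages lie in $\{|y|\ge2\}$. At each stage, the model therefore uses the true gradient of $W_w$. By induction, it coincides with the true numerical trajectory for all time.

At the endpoints $W_w=|x|^2/2$, so $2\Delta H=\tilde e\,\Delta|x|^2$ on $\mathcal G$. Lemma C.1(1) gives
$$\mathcal E(f)\le\frac8{\tilde e^2m}+Ce^{-c\ell^2}\le\frac C{\ell^2}.\qquad\square$$

### C.3. One target for all tunings

*Proof of Theorem 3.2.* Let $m=\lfloor d/(2+\log_2d)\rfloor$. Define $W$ as a sum over disjoint blocks of $m$ coordinates. Include the two Gaussian blocks of Lemma C.2. If $e=O(h^{q+2})$, also include $W_w$ for each dyadic $w\in[\ell_0/\sqrt m,1/4]$. Give the remaining coordinates the standard Gaussian potential. The regularity bounds pass from the blocks to their sum.

Take $h_0$ small enough for the lemmas above, and such that $c_0h_0^q\le1$. We claim that, for all $h$ and $K$, the test function of some block has
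$$\mathcal E\le CKm^{-1/(2q)}. \tag{C.4}$$
Let $C_1$ be a large constant. There are three cases.

- If $h\ge h_0$, the second part of Lemma C.2 gives (C.4).
- If $h<h_0$ and $h^q\sqrt m\le C_1$, the standard Gaussian block has $\mathcal E\le C\min(1,T^2)\le CKh$. This gives (C.4).
- If $h<h_0$ and $h^q\sqrt m>C_1$, some block has $\mathcal E\le C/(h^{2q}m)$. When $e=O(h^{q+2})$, this is Lemma C.3. Otherwise $|e|\ge ch^q$ for small $h$, and it follows from Lemma C.2. The standard Gaussian block also has $\mathcal E\le CT^2$. The smaller of the two bounds is at most their geometric mean,
$$\frac{CK}{h^{q-1}\sqrt m}\le CKm^{-1/(2q)}.$$

By Lemma C.1(2), (C.4) holds for the full chain. By Lemma C.1(3), reaching distance $1/10$ requires $n\mathcal E\ge1/30$. Hence $nK\ge cm^{1/(2q)}$. □

## Appendix D. Proof of Theorem 5.1

The upper bounds follow from Theorem 3.1. Indeed, the first application of (5.1) makes the sum of the cubed step lengths vanish, and later applications preserve this. For the lower bounds, we compute the accurate weights.

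*Position form.* On the oscillator, each leapfrog step is a rotation up to $O(h^3)$. The stage of a step of length $\gamma_jh\ne0$ therefore has variance $1+\gamma_j^2h^2/4+O(h^3)$. No stage is $2$-accurate, so $\omega_2=0$.

*Velocity form.* For one velocity leapfrog step of length $t$, we have $e(t)=t^2/4$. Consider the fourth-order method given by the first application of (5.1). By (C.2), the stage reached after $j$ of its first $J$ steps has variance
$$1+j^2\gamma^4h^4/4+O(h^6).$$
The whole method is a rotation up to $O(h^5)$. By (C.3), its remaining interior stages have the same variances up to $O(h^5)$. So only the first and last stages are $4$-accurate, and their total weight is $\gamma$.

Each higher-order method is a composition of copies of this one, with lengths $\tau_jh$ where $\tau_j\ne0$ and $\sum\tau_j=1$. The preceding copies change the stage variances within a copy by $O(h^5)$, and hence by $O(h^6)$ since the variances are even in $h$. Therefore
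$$\omega_4=\gamma\sum_j\tau_j=\frac1{2J-(2J)^{1/3}} .$$
This differs from one, because $(2J-1)^3$ is odd and $2J$ is even. Theorem 3.2 applies in both cases. □

## Appendix E. Proofs for collocation methods

*Proof of Theorem 6.1.* Let $v(x,p)=(p,-\nabla V(x))$. The method is
$$Z_i=z+h\sum_j\alpha_{ij}v(Z_j),\qquad\Phi_h(z)=z+h\sum_jb_jv(Z_j).$$
Here $\alpha_{ij}$ and $b_j$ are the integrals over $[0,c_i]$ and $[0,1]$ of the Lagrange polynomials at the Gauss–Legendre nodes $c_j$.

For small $h$, the stages are smooth Lipschitz functions of $z$. We have $|Dv|_{\rm op}\le1$, and $Dv$ is Lipschitz in Frobenius norm. Differentiating the stage equations therefore gives (B.5).

The integration rules are exact in degree $s-1$, and $\|\mathcal A^sv\|_*\le C\sqrt d$ by (A.2). So the exact values $\Psi_{c_ih}$ and $\Psi_h$ satisfy the same equations, up to defects of $\|\cdot\|_*$ norm at most $Ch^{s+1}\sqrt d$. By (B.1),
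$$\max_i\|Z_i-\Psi_{c_ih}\|_*\le Ch^{s+1}\sqrt d+Ch\max_i\|Z_i-\Psi_{c_ih}\|_* .$$
Absorbing the last term bounds the stage errors, and hence $\|\Phi_h-\Psi_h\|_*\le Ch^{s+1}\sqrt d$. Proposition B.3 now applies as in the proof of Theorem 3.1. □

*Proof of Theorem 6.2.* For $g=(g_1,\dots,g_s)$, put $|g|_w^2=\sum_jw_j|g_j|^2$, and let $\mathcal Ig$ be its interpolating polynomial. Gauss quadrature gives $\sum w_j=1/2$ and $|g|_w^2=\int_0^1(1-u)|\mathcal Ig|^2\,du$. By Cauchy–Schwarz, each $|(ag)_i|$ is at most $|g|_w/\sqrt2$. Hence
$$|ag|_w\le\tfrac12|g|_w,\qquad\Big|\sum_jw_jg_j\Big|\le\tfrac1{\sqrt2}|g|_w. \tag{E.1}$$

*Step 1: truncation.* By (E.1), the iteration in (6.1) contracts by the factor $h^2/2$. Let $Q$ be its fixed point, and let $G(x,p)$ be the output computed from $Q$. Since $|Q^1-Q^0|_w\le\frac12h^2(|\nabla V(x)|+|p|)$,
$$|x'-G(x,p)|\le h^22^{-s}\big(|\nabla V(x)|+|p|\big). \tag{E.2}$$

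*Step 2: contraction.* Take two starting points with the same $p$. Write $\delta x$, $\delta Q$ and $\delta G$ for the differences, and let $g_j$ be the difference of the gradients at stage $j$. Then $\delta x=\delta Q_j+h^2(ag)_j$, so (E.1) gives
$$|\delta G|^2\le|\delta x|^2-2h^2\langle g,\delta Q\rangle_w+\tfrac32h^4|g|_w^2 .$$
Assumption 2.A gives
$$\langle g,\delta Q\rangle_w\ge\max\big(|g|_w^2,\ |\delta Q|_w^2/\kappa\big).$$
Also $|\delta x|/\sqrt2\le(1+h^2/2)|\delta Q|_w$, so $|\delta Q|_w\ge|\delta x|/2$. Therefore
$$|\delta G|\le\Big(1-\frac{h^2}{8\kappa}\Big)|\delta x|. \tag{E.3}$$

*Step 3: error at equilibrium.* Let $X_t$ be the exact position started from $\Pi$, and put $g(u)=\nabla V(X_{uh})$. The Hermite–Genocchi formula for the interpolation error and (A.2) give, for $u\in[0,1]$,
$$\|g(u)-\mathcal Ig(u)\|\le\frac{h^s}{s!}\|\mathcal A^s\nabla V\|\le(10Mh\sqrt s)^s\sqrt d=2^{-s}\sqrt d .$$
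So the exact positions satisfy the stage and output equations with defects of $L^2$ norm at most $\frac12h^22^{-s}\sqrt d$. By (E.1), the stage error in the norm $|\cdot|_w$ has $L^2$ norm at most $h^22^{-s}\sqrt d$. Hence
$$\|G-X_h\|\le h^22^{-s}\sqrt d. \tag{E.4}$$

*Step 4: accumulation.* Couple the algorithm with the stationary chain driven by the exact flow, using the same momenta. Let $D_n$ be their $L^2$ distance after $n$ iterations, so $D_0\le\sqrt{\kappa d}$. The gradient at the algorithm's state has $L^2$ norm at most $\sqrt d+D_n$. Combining (E.2), (E.3) and (E.4),
$$D_{n+1}\le\Big(1-\frac{h^2}{8\kappa}+h^22^{-s}\Big)D_n+3h^22^{-s}\sqrt d .$$
Since $2^{-s}\le1/(16\kappa)$,
$$D_n\le e^{-nh^2/(16\kappa)}\sqrt{\kappa d}+48\kappa\,2^{-s}\sqrt d\le\varepsilon .$$
Each iteration uses $s(s+1)$ gradients, and $n=O(\kappa M^2s^2)$. □
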